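\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\db}[1]{{\mathbf D}^b(\operatorname{coh}#1)}
\newcommand{\dsing}[1]{{\mathbf D}_{Sg}(#1)}
\newcommand{\perf}[1]{\mathfrak{Perf}(#1)}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\HMF}{\mathrm{HMF}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\uE}{\underline{\mathbb E}}
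\newcommand{\uF}{\underline{\mathbb F}}
\newcommand{\uT}{\underline{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{Matrix factorizations for wild LG--models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Orlov's comparison of matrix factorizations with categories of singularities to algebraic stacks of arbitrary, possibly infinite, cohomological dimension. The cokernel functor is a Verdier localization onto a full subcategory, but it can have a kernel. For a smooth Deligne--Mumford stack of dimension less than the characteristic, we show that it is an equivalence exactly when the singular points of the fiber are tame, and that this bound on the dimension is optimal. For linear actions of finite groups we give an explicit necessary and sufficient condition in every dimension.
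\end{abstract}
\maketitle

\section*{Introduction}

In the paper \cite{Or} Orlov attached to a Landau--Ginzburg model $(X,W)$ a triangulated category of matrix factorizations $\MF(X,W)$ and a functor
$$
\Sigma:\MF(X,W)\longrightarrow\dsing{X_0}
$$
to the category of singularities of the zero fiber. There $X$ is a separated noetherian scheme over a field, of finite Krull dimension and with enough locally free sheaves. He proved that $\Sigma$ is fully faithful, and that it is an equivalence for regular $X$. Efimov and Positselski \cite{EP} identified the image of $\Sigma$ with the kernel of the direct image $\dsing{X_0}\to\dsing X$ and proved a version for coherent factorizations. Related results appear in \cite{LP,BW,BFK,BRTV}. Polishchuk and Vaintrob \cite[Thm.~3.14]{PV} treated smooth stacks that have enough locally free sheaves and finite cohomological dimension. They use the quotient of the homotopy category by the locally contractible factorizations.

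Finite cohomological dimension is a serious restriction in characteristic $p$. It excludes the quotient of a vector space by any finite group of order divisible by $p$, and most stacks of representations of quivers. In this paper we remove the restriction and determine what becomes of the theorem.

We work with a noetherian algebraic stack with affine diagonal that either has enough locally free sheaves or is regular. In the second case the components of factorizations are allowed to be coherent. We show that $\Sigma$ always induces a full embedding of $\MF(X,W)/\ker\Sigma$, which is an equivalence for regular $X$, and we describe the kernel (Theorem \ref{main}). In particular, the theorem of Polishchuk and Vaintrob holds with no assumption on cohomological dimension, and Orlov's theorem holds for quivers with potential in every characteristic.

The main part of the paper concerns the vanishing of $\ker\Sigma$ on Deligne--Mumford stacks over an algebraically closed field $\kk$ of characteristic $p$. Call a point tame if its stabilizer has order prime to $p$, and wild otherwise. One might expect that, for smooth $X$, the functor $\Sigma$ is an equivalence if and only if all singular points of $X_0$ are tame. We prove this when $\dim X<p$ (Theorem \ref{small}). Both implications fail in every dimension $\ge p$ (Example \ref{sharp}).

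For a finite group $G$ acting linearly on a vector space $N$ we find the correct statement in all dimensions (Theorem \ref{linear}). Denote by $W_H(x,v)$ the coefficient of $t^{|H|}$ in $W(x+t\sum_{h\in H}hv)$. Then $\Sigma$ fails to be an equivalence for $[N/G]$ if and only if there are an elementary abelian $p$-subgroup $\Gamma\ne1$ of $G$, a point $x\in N^\Gamma$ with $W(x)=0$, and an injective additive map $\alpha:\Hom(\Gamma,\ZZ/p)\to\kk$ such that
$$
\sum_{H\subseteq\Gamma}\ \frac{W_H(x,v)^{[\Gamma:H]}}{\prod_{\chi\ne0,\ \chi|_H=0}\alpha(\chi)}=0
\qquad\text{for all }v\in N.
$$
Both results come from a cohomological criterion that is valid for all smooth Deligne--Mumford stacks with affine diagonal (Theorem \ref{criterion}). For non-linearizable actions in dimension $\ge p$ we do not reduce this criterion to a closed formula.

Several of our tools have a history. The inverse of the cokernel functor goes back to \cite{LP,EP}, and totalization is used as a localization functor in \cite{Ef,LS}. The operator $u$ below is Eisenbud's \cite{Ei}, and the idea of inverting it appears in \cite{BW,Pr}. Our supports are modelled on the varieties of Quillen and Carlson (see \cite{Be}) and of Avramov and Buchweitz \cite{AvB}. Fiberwise tests for nilpotence on wild quotient stacks are used in \cite{La}.

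\section{Categories of singularities of algebraic stacks}

Throughout, $X$ is a noetherian algebraic stack with affine diagonal. We identify $\db X$ with the category of complexes with bounded coherent cohomology \cite[Cor.~2.11]{AB}, and put $\dsing X=\db X/\perf X$, where $\perf X$ is the subcategory of perfect complexes.

Let $W$ be a section of a line bundle $L$ on $X$ which is not a zero divisor, and let $i:X_0\hookrightarrow X$ be its zero locus. We write $M(n)=M\otimes L^{n}$. A sheaf $M$ is called torsion-free if $W:M\to M(1)$ is injective.

\begin{lemma}\label{enough}
Every coherent sheaf $M$ on $X$ is a quotient of a torsion-free coherent sheaf.
\end{lemma}
\begin{proof}
Take a smooth covering $\pi:U\to X$ by an affine scheme and a surjection $\cO_U^n\to\pi^*M$. The morphism $\pi$ is affine and faithfully flat. Hence $\pi_*\cO_U^n\to\pi_*\pi^*M$ is surjective and $M\subset\pi_*\pi^*M$. The preimage of $M$ is torsion-free. It is the union of its coherent subsheaves, and one of these maps onto $M$.
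\end{proof}

We denote by $\cP$ one of the following two classes:
\begin{itemize}
\item[(lf)] locally free sheaves of finite rank, provided that every coherent sheaf on $X$ is a quotient of such a sheaf;
\item[(tf)] all torsion-free coherent sheaves.
\end{itemize}
In both cases $\cP$ is closed under extensions and kernels of surjections, and every coherent sheaf is a quotient of an object of $\cP$.

\begin{definition}
In case (lf) let $\cD\subset\db{X_0}$ be the full subcategory of objects $F$ with $i_*F$ perfect. In case (tf) let $\cD=\db{X_0}$. In both cases let $\cN\subset\cD$ be the thick subcategory generated by the sheaves $i^*P$ with $P\in\cP$.
\end{definition}

\begin{lemma}\label{represent}
Let $C$ be a bounded complex of coherent sheaves on $X_0$ and let $F\in\cD$. Up to an isomorphism of $F$, any morphism $F\to C$ in $\db{X_0}$ is given by a chain map $M^\bullet\to C$ from a bounded complex with the following property: the kernel of every surjection $P\to i_*M^m$ with $P\in\cP$ lies in $\cP$.
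\end{lemma}
\begin{proof}
Represent the morphism by a chain map from a bounded above resolution $Q$ of $F$ with terms in $i^*\cP$. For $n\gg0$ it factors through the canonical truncation $M^\bullet=\tau^{\ge-n}Q$. Only the term $M^{-n}$ in case (lf) needs attention. There is an exact triangle $\sigma^{>-n}Q\to F\to M^{-n}[n]$, where $\sigma$ denotes brutal truncation. For $n\gg0$ the direct images of the first two objects have Tor-amplitude in degrees $\ge-n$. Hence $i_*M^{-n}$ has Tor-dimension at most $1$.
\end{proof}

\section{Matrix factorizations for stacky Landau--Ginzburg models}

A matrix factorization, or a pair, $\uE$ consists of sheaves $\bE^{-1},\bE^0\in\cP$ and maps $\bE^{-1}\to\bE^0\to\bE^{-1}(1)$ whose two compositions are equal to $W$. We extend it to a sequence of maps $\delta:\bE^n\to\bE^{n+1}$ with $\bE^{n+2}=\bE^n(1)$ and $\delta^2=W$. All these maps are injective.

Pairs form an exact category $\Pair$. Homotopies, shifts and cones are defined as for complexes, and give the triangulated homotopy category $\HMF$. A bounded complex of pairs $\uE^\bullet$ has components $\bE^{m,n}$, where $m$ is the degree in the complex. Its totalization is the pair with components $\bigoplus_{m+n=l}\bE^{m,n}$. This defines an exact functor $\Tot:K^b(\Pair)\to\HMF$ on the homotopy category of bounded complexes.

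\begin{definition}[cf.\ \cite{Or}]
The category $\MF(X,W)$ is the Verdier quotient of $\HMF$ by the thick subcategory generated by the totalizations of bounded acyclic complexes of pairs.
\end{definition}

The cokernel of $\bE^{-1}\to\bE^0$ is a sheaf on $X_0$, denoted by $\Cok\uE$. The functor $\Cok$ is exact on $\Pair$ and takes values in $\cD$. The complex $i^*\uE$ is acyclic, because $\delta e=We'=\delta^2e'$ implies $e=\delta e'$. Therefore $\sigma^{\le0}i^*\uE$ is a resolution of $\Cok\uE$.

For a bounded complex of pairs we denote by $\Cok\uE^\bullet$ the complex of cokernels. We write $\{n\le a\}$ and $\{m+n\le a\}$ for the quotient complexes of $i^*\Tot\uE^\bullet$ formed by the terms $i^*\bE^{m,n}$ that satisfy the given inequality.

\begin{lemma}\label{totcok}
There is an isomorphism $\Cok(\Tot\uE^\bullet)\cong\Cok\uE^\bullet$ in $\cD/\cN$ which is natural in $\uE^\bullet$.
\end{lemma}
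\begin{proof}
The two objects are resolved by $\{m+n\le0\}$ and $\{n\le0\}$ respectively. For $a\ll0$ both complexes map onto $\{m+n\le a\}$, and the kernels are bounded complexes with terms in $i^*\cP$. The resulting isomorphism does not depend on $a$ and is natural.
\end{proof}

\section{The cokernel functor and its kernel}

We use the following criterion \cite[Lemma 3.15]{PV}. Let $\Phi:\mathcal S\to\mathcal T$ be an exact functor. Suppose that every morphism $T\to\Phi(S)$ is, up to an isomorphism of $T$, the image of a morphism $S'\to S$. Then $\Phi$ induces an equivalence $\mathcal S/\ker\Phi\cong\mathcal T$. Recall also that natural transformations descend uniquely along Verdier localizations.

\begin{lemma}\label{local}
The functor $\Cok:K^b(\Pair)\to\cD$ is a Verdier localization.
\end{lemma}
\begin{proof}
Represent a morphism $F\to\Cok\uE^\bullet$ by a chain map from a complex $M^\bullet$ as in Lemma \ref{represent}. Form the fiber product of $i_*M^\bullet$ and $\bE^{\bullet,0}$ over $i_*\Cok\uE^\bullet$. Choose a termwise surjection onto it from a bounded complex $\bF^{\bullet,0}$ with terms in $\cP$, for example from a sum of complexes $P\xrightarrow{\id}P$. The kernel $\bF^{\bullet,-1}$ of the surjection $\bF^{\bullet,0}\to i_*M^\bullet$ has terms in $\cP$, and it contains the image of $W$. We obtain a complex of pairs $\uF^\bullet$ and a morphism $\uF^\bullet\to\uE^\bullet$ that induces the given chain map.
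\end{proof}

\begin{proposition}\label{equiv}
The functor $\Cok$ induces an equivalence of triangulated categories $\MF(X,W)\cong\cD/\cN$.
\end{proposition}
\begin{proof}
If a morphism $\uE\to\uF$ is null-homotopic, then the induced map of cokernels factors through $i^*\bE^1$. So $\Cok$ defines a functor $\HMF\to\cD/\cN$. By Lemma \ref{totcok}, this functor inverts a morphism exactly when it kills its cone, and the objects that it kills form a thick subcategory containing the totalizations of acyclic complexes. Thus we get a functor $\Sigma':\MF(X,W)\to\cD/\cN$.

Suppose that $\Cok\uE^\bullet$ is acyclic, so that $\delta:\bE^{\bullet,-1}\to\bE^{\bullet,0}$ is a quasi-isomorphism. Consider the complex of contractible pairs
$$
\uT^\bullet=\bigl(\bE^{\bullet,-1}\xrightarrow{\id}\bE^{\bullet,-1}\xrightarrow{W}\bE^{\bullet,-1}(1)\bigr).
$$
The morphism $(\id,\delta):\uT^\bullet\to\uE^\bullet$ has an acyclic cone. Hence $\Tot\uE^\bullet=0$ in $\MF(X,W)$. By Lemma \ref{local}, $\Tot$ descends to an exact functor $\cD\to\MF(X,W)$. It kills $i^*P$, which is the cokernel of the contractible pair $P(-1)\xrightarrow{W}P\xrightarrow{\id}P$. So we get an exact functor $\Upsilon:\cD/\cN\to\MF(X,W)$ with $\Upsilon\circ\Cok\cong\Tot$.

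Restricting this isomorphism to single pairs gives $\Upsilon\Sigma'\cong\id$. By Lemma \ref{totcok} we also have $\Sigma'\Upsilon\Cok\cong\Sigma'\Tot\cong\Cok$. Since $\Cok:K^b(\Pair)\to\cD/\cN$ is a localization, $\Sigma'\Upsilon\cong\id$.
\end{proof}

The projection $\{n\le0\}\to\{n\le-2\}$ is natural in $\uE^\bullet$. By Lemma \ref{local} in case (tf), it defines a natural transformation
$$
u_F:F\longrightarrow F(-1)[2],\qquad F\in\db{X_0}.
$$
It commutes with shifts, twists and flat pullbacks. For $F=\Cok\uE^\bullet$ the kernel of the projection consists of the terms with $n=-1,0$, and so there is an exact triangle
\begin{equation}\label{triangle}
{\mathbf L}i^*i_*F\longrightarrow F\xrightarrow{u_F}F(-1)[2].
\end{equation}
We say that $u_F$ is nilpotent if some iterate $F\to F(-n)[2n]$ vanishes.

\begin{lemma}\label{nil}
An object $F\in\cD$ belongs to $\cN$ if and only if $u_F$ is nilpotent.
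\end{lemma}
\begin{proof}
The objects with nilpotent $u_F$ form a thick subcategory. The pair $P(-1)\to P\to P$ shows that $u$ vanishes on $i^*P$. Conversely, write $F=\Cok\uE^\bullet$ with all $\bE^{m,n}$ in $\cP$. Then the cone of $u_F$ lies in $\cN$, so $u_F$ is invertible in $\cD/\cN$. If it is also nilpotent, then $F=0$ in $\cD/\cN$.
\end{proof}

For a geometric point $x$ of $X_0$ we denote by $G_x$ its stabilizer and by $j_x:BG_x\to X_0$ the natural morphism.

\begin{proposition}\label{detect}
Let $F\in\perf{X_0}$. If ${\mathbf L}j_x^*u_F$ is nilpotent for every geometric point $x$, then $u_F$ is nilpotent.
\end{proposition}
\begin{proof}
For a complex $M$ with bounded quasi-coherent cohomology put
$$
h(M)=\varinjlim_n\ \Ext^*(F(n)[-2n],M),
$$
where the transition maps are induced by $u_F$. This is a cohomological functor. It commutes with filtered colimits of quasi-coherent sheaves, because $F$ is perfect and $X_0$ is noetherian. It is enough to show that $h$ vanishes on coherent sheaves, since $h(F)=0$ implies that $\id_F$ is killed by a power of $u_F$.

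We use noetherian induction on the support. After passing to a filtration, we may assume that $M$ is a coherent sheaf on an integral closed substack $Z$, and that $h$ vanishes on coherent sheaves supported on proper closed subsets of $Z$. A dense open substack of $Z$ is a gerbe \cite[\S11]{LMB}. Let $j:\cG\to Z$ be its generic fiber. Over an algebraically closed field $\cG$ becomes some $BG_x$. By flat base change the restriction of $u_F$ to $\cG$ is nilpotent, and by adjunction $h({\mathbf R}j_*j^*M)=0$.

The morphism $j$ is a quasi-compact flat monomorphism. Hence the cone of $M\to{\mathbf R}j_*j^*M$ has bounded quasi-coherent cohomology which vanishes on $\cG$. Each of its cohomology sheaves is a union of coherent subsheaves with smaller support. So $h$ vanishes on the cone, and $h(M)=0$.
\end{proof}

From now on we assume that either we are in case (lf), or $X$ is regular. Then $\cN\subset\perf{X_0}\subset\cD$, and the cokernel defines Orlov's functor $\Sigma:\MF(X,W)\to\dsing{X_0}$. If $X$ is regular and has enough locally free sheaves, then the two choices of $\cP$ give equivalent categories, by Proposition \ref{equiv} and Lemma \ref{nil}.

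\begin{theorem}\label{main}
Let $X$ be a noetherian algebraic stack with affine diagonal which has enough locally free sheaves or is regular. Put $\cK=\ker\Sigma$.
\begin{itemize}
\item[a)] The functor $\MF(X,W)/\cK\to\dsing{X_0}$ is fully faithful, and its essential image is the kernel of $i_*:\dsing{X_0}\to\dsing X$. It is an equivalence if $X$ is regular.
\item[b)] There is an equivalence $\cK\cong\perf{X_0}/\cN$. In case {\rm(lf)} the objects of $\cK$ are exactly the locally contractible pairs.
\item[c)] The functor $\Sigma$ is fully faithful if and only if ${\mathbf L}j_x^*u_F$ is nilpotent for every $F\in\perf{X_0}$ and every geometric point $x$ of $X_0$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{equiv}, $\Sigma$ is the composition of the localization $\cD/\cN\to\cD/\perf{X_0}$ with the full embedding of $\cD/\perf{X_0}$ in $\dsing{X_0}$. This gives a) and the first part of b).

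Over a local ring, a pair of free modules is the sum of a contractible pair and a pair $\uE$ with entries in the maximal ideal \cite{Ei}. If $\uE\ne0$, then $\sigma^{\le0}i^*\uE$ is an infinite minimal resolution. So a locally free pair has perfect cokernel exactly when it is locally contractible. Part c) follows from a), b), Lemma \ref{nil} and Proposition \ref{detect}.
\end{proof}

In case (lf) the quotient $\MF(X,W)/\cK$ is therefore the category used in \cite{PV}.

\begin{corollary}
The functor $\Sigma$ is fully faithful, and is an equivalence for regular $X$, in each of the following cases.
\begin{itemize}
\item[a)] Every geometric point of $X_0$ of positive characteristic has linearly reductive stabilizer.
\item[b)] $X=[\Spec A/G]$ and $W\in A^G$, where $G$ is a connected reductive group over an algebraically closed field and $A$ is a finitely generated algebra with a good filtration.
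\end{itemize}
\end{corollary}
\begin{proof}
In case a) every $BG_x$ has finite cohomological dimension. In case b) the cohomology of any coherent sheaf on $X$ vanishes in large degrees, by \cite[Thm.~1.5]{TK}. Hence $\Hom(F,F[2n])=0$ for perfect $F$ and $n\gg0$.
\end{proof}

Part a) contains the theorems of \cite{Or}. Part b) applies to stacks of representations of quivers, whose coordinate rings have good filtrations by \cite{Do}.

\section{Matrix factorizations on wild Deligne--Mumford stacks}

Let $k$ be an algebraically closed field of characteristic $p$. Let $\Gamma$ be an elementary abelian $p$-group and put $\Gamma^*=\Hom(\Gamma,\ZZ/p)$. Write $U=k[\ZZ/p]=k[z]/(z^p)$, where $1+z$ is the standard generator of the group. Consider the complex
$$
Z=\bigl(k\xrightarrow{z^{p-1}}U\xrightarrow{\ z\ }U\bigr)
$$
in degrees $-2,-1,0$. The augmentation $\pi:Z\to k$ is a quasi-isomorphism. Together with the projection $\rho:Z\to k[2]$ it defines a class $\beta=\rho\pi^{-1}\in H^2(\ZZ/p,k)$.

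For $\chi\in\Gamma^*$ put $\beta_\chi=\chi^*\beta$. Up to a fixed sign this is the Bockstein of $\chi$. These classes generate a polynomial subalgebra $S=\operatorname{Sym}(\Gamma^*\otimes k)$ of $H^*(\Gamma,k)$, and the cohomology of every finite dimensional $k\Gamma$-module is a finite $S$-module. We identify the closed points of $\Spec S$ with the additive maps $\alpha:\Gamma^*\to k$. All supports below are sets of closed points.

For a graded $S[u]$-module $T$, where $\deg u=2$, put $\overline T=T/(u-1)T$. This functor is exact, and $\overline T=0$ if and only if every element of $T$ is killed by a power of $u$.

By a periodic complex we mean a complex $M=M[2]$ of finite dimensional $k\Gamma$-modules. We form tensor products of periodic complexes as $\ZZ/2$-graded complexes. Put
$$
\cH(M)=\overline{\Ext^*_{k\Gamma}(\sigma^{\le0}M,k)}=\bigoplus_{j=0,1}\ \varinjlim_n\Ext^j_{k\Gamma}(\sigma^{\le n}M,k),
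$$
where $u$ acts through the projection $\sigma^{\le0}M\to\sigma^{\le-2}M$. Short exact sequences of periodic complexes give long exact sequences of these $S$-modules. Denote the support of $\cH(M)$ by $\supp M$. For the unit of the tensor product we get the module $H^*(\Gamma,k)$, whose support contains every $\alpha$.

For $0\ne\chi\in\Gamma^*$ and $a\in k$, let $M_{\chi,a}$ be the following periodic complex. All its terms are $U$, with $\Gamma$ acting through $\chi$. The differential is $z$ on the odd terms and $az^{p-1}$ on the even terms.

\begin{lemma}\label{supp}
Let $M$ be a periodic complex.
\begin{itemize}
\item[a)] The $S$-module $\cH(M)$ is finite, and the condition $\alpha\in\supp M$ is closed in algebraic families of $M$ and $\alpha$.
\item[b)] If $\alpha\in\supp M$, $\chi\ne0$ and $a=\alpha(\chi)$, then $\alpha\in\supp(M_{\chi,a}\otimes M)$.
\item[c)] If in addition $a=0$, then $\alpha$, regarded as a map on $(\ker\chi)^*$, lies in the support of the restriction of $M$ to $\ker\chi$.
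\end{itemize}
\end{lemma}
\begin{proof}
a) Choose a basis of $\Gamma$, and let $Q$ be the tensor product of the standard periodic resolutions of $k$ for the cyclic factors. Then $\cH(M)$ is the cohomology of the $\ZZ/2$-graded complex $\bigoplus_n\Hom_{k\Gamma}(Q^{-n},M^\vee)$. The periodicity operators of the factors make it a complex of finite free $S$-modules. Its matrices depend polynomially on those of $M$. Since $S$ is regular, $\alpha\in\supp M$ exactly when the fiber of this complex at $\alpha$ is not acyclic. This is a closed condition.

b) Let $\Gamma$ act on $Z$ through $\chi$, and regard $Z$ as $\ZZ/2$-graded. Then $\rho-a\pi:Z\to k$ is a surjective chain map with kernel $M_{\chi,a}$. Tensoring with $M$, we obtain an exact sequence
$$
\cH(M)\xrightarrow{\beta_\chi-a}\cH(M)\longrightarrow\cH(M_{\chi,a}\otimes M).
$$
The claim follows from Nakayama's lemma.

c) The complex $M_{\chi,0}$ is an extension of two shifts of $U$. So b) gives $\alpha\in\supp(U\otimes M)$, and we apply Shapiro's lemma.
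\end{proof}

Now let $\Gamma$ act on a noetherian $k$-algebra $A$ and fix a $k$-point $x$ with maximal ideal $\fm$. Consider the stack $Y=[\Spec A/\Gamma]$, which has enough locally free sheaves, with a section $W$ as above that vanishes at $x$. The group $\Gamma$ acts trivially on the fiber $L_x$, and we choose a basis of this fiber. Then the fiber $\uE_x$ of a locally free pair is a periodic complex.

Write $\cO_x=A/\fm$. The algebra $S$ acts on $\db{Y_0}$ by tensor product. Together with $u_{\cO_x}:\cO_x\to\cO_x[2]$ this gives a homomorphism of graded algebras
$$
S[u]\longrightarrow\Ext^*_{Y_0}(\cO_x,\cO_x).
$$

\begin{definition}
Let $I$ be the kernel of this homomorphism. We put
$$
\Xi=\{\alpha\ :\ \phi(\alpha,1)=0\text{ for all }\phi\in I\}.
$$
\end{definition}

The set $\Xi$ does not change when $A$ is completed at $x$, and another basis of $L_x$ only rescales it. For $F\in\db{Y_0}$ put $\cH(F)=\overline{\Ext^*(F,\cO_x)}$. This $S$-module is supported in $\Xi$, and it vanishes if $u_F$ is nilpotent.

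\begin{lemma}\label{fibers}
For every locally free pair $\uE$ on $Y$ we have $\supp\uE_x\subset\Xi$. If $A$ is regular, then equality holds for some pair, and $\cH(\cO_x)$ is a finite $S$-module.
\end{lemma}
\begin{proof}
The resolution $\sigma^{\le0}i^*\uE$ and adjunction give $\cH(\Cok\uE)=\cH(\uE_x)$. This proves the inclusion. If $A$ is regular, then by Proposition \ref{equiv} there is a locally free pair with $\Cok\uE\cong\cO_x$ in $\cD/\cN$. For this pair $\cH(\uE_x)\cong\cH(\cO_x)$. The latter module contains $\overline{S[u]/I}$, whose support is $\Xi$.
\end{proof}

\begin{proposition}\label{lowdim}
Put $V=\fm/\fm^2$ and assume that $\dim V<p$.
\begin{itemize}
\item[a)] If $dW\ne0$ in $V$, then $\Xi$ is empty.
\item[b)] If $A$ is regular and $dW=0$ in $V$, then $\Xi$ contains every $\alpha$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $R$ be the coordinate ring of the zero locus of $W$ in $\Spec A$.

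a) Put $V_0=V/k\,dW$. The torsion-free pair $\fm\subset A$ shows that $u_{\cO_x}$ is, up to sign, the class of the extension
$$
0\to\cO_x\xrightarrow{W}i^*\fm\to R\to\cO_x\to0.
$$
This extension maps to the extension $0\to k\to V\to R/\fm^2R\to k\to0$, identically on the end terms. Hence $u_{\cO_x}=\pm(1\otimes\xi)\circ\eta$, where $\eta:\cO_x\to\cO_x\otimes_kV_0[1]$ and $\xi\in\Ext^1_{k\Gamma}(V_0,k)$. Since $\otimes_k$ is a bifunctor, $u_{\cO_x}^n$ factors through $1\otimes\xi^{\otimes n}$.

The class $\xi^{\otimes n}\in H^n(\Gamma,(V_0^*)^{\otimes n})$ is antisymmetric, by graded commutativity. Take $n=\dim V$. Then $n!$ is invertible, and the antisymmetrizer on $(V_0^*)^{\otimes n}$ is zero because $\dim V_0=n-1$. Thus $\xi^{\otimes n}=0$ and $u^n\in I$.

b) We first forget the group. The algebra homomorphism $\Ext^*_R(k,k)\to\Ext^*_A(k,k)=\Lambda^*V^*$ is bijective in degree $1$, and hence is surjective. The triangle \eqref{triangle} therefore gives exact sequences
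\begin{equation}\label{ses}
0\to\Ext_R^{n-2}(k,k)\xrightarrow{\ u\ }\Ext^n_R(k,k)\to\Lambda^nV^*\to0.
\end{equation}

Let $\cA$ be the DG algebra of $R$-linear endomorphisms of a projective resolution of $k$ over the skew group ring $R\rtimes\Gamma$. The group $\Gamma$ acts on it by automorphisms. For a bounded complex $T$ of finite dimensional $k\Gamma$-modules we have
$$
\Hom_{{\mathbf D}(k\Gamma)}(T,\cA)=\Hom_{Y_0}(\cO_x\otimes_kT,\cO_x),
$$
compatibly with products. So $u$ and the extension $R/\fm^2R$ define morphisms $k[-2]\to\cA$ and $V^*[-1]\to\cA$ in ${\mathbf D}(k\Gamma)$. Since $\dim V<p$, the projections $(V^*)^{\otimes j}\to\Lambda^jV^*$ have equivariant sections. Multiplying, we obtain a morphism
$$
\bigoplus_{j,m\ge0}\Lambda^jV^*[-j-2m]\longrightarrow\cA.
$$
By \eqref{ses} it is an isomorphism in ${\mathbf D}(k\Gamma)$. Now take the cohomology of $\Gamma$. The summands with $j=0$ show that $H^*(\Gamma,k)[u]$ embeds in $\Ext^*_{Y_0}(\cO_x,\cO_x)$. Hence $I=0$.
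\end{proof}

For the rest of this section $X$ is a Deligne--Mumford stack as in Theorem \ref{main}, of finite type over an algebraically closed field $\kk$ of characteristic $p$. Let $x\in X_0(k)$ be a geometric point, where $k\supset\kk$. By \cite[Thm.~6.2]{LMB} there is a representable separated \'etale morphism $[\Spec A/G_x]\to X_k$ with a fixed point over $x$. Every elementary abelian $p$-subgroup $\Gamma\subset G_x$ thus gives a set $\Xi(x,\Gamma)$. Up to scaling it does not depend on the choices, since it can be computed on the completed local ring.

\begin{theorem}\label{criterion}
Consider the following conditions.
\begin{itemize}
\item[1)] $\Xi(x,\Gamma)\subset\{0\}$ for all geometric points $x$ of $X_0$ and all $\Gamma$.
\item[2)] The functor $\Sigma$ is fully faithful.
\item[3)] $\Xi(x,\Gamma)\subset\{0\}$ for all $x\in X_0(\kk)$ and all $\Gamma$.
\end{itemize}
Then {\rm1)} implies {\rm2)}. If $X$ is smooth, then the three conditions are equivalent, and they hold exactly when $\Sigma$ is an equivalence.
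\end{theorem}
\begin{proof}
1)$\Rightarrow$2). We check the condition of Theorem \ref{main} c) at a point $x$. Since $u$ commutes with flat pullback, we may work on $Y=[\Spec A/G_x]$. The perfect complexes on $Y_0$ that satisfy the condition form a thick subcategory. So we may assume that $F$ is a locally free sheaf, with fiber $M$ at $x$.

The character $L_x$ has finite order, so a power of $j_x^*u_F$ lies in $\Ext^*_{kG_x}(M,M)$. By a theorem of Carlson \cite[\S5.2]{Be}, an element of this ring is nilpotent if its restrictions to all elementary abelian $p$-subgroups are nilpotent. Thus we may replace $G_x$ by such a subgroup $\Gamma$.

Now $T=\Ext^*(F,\cO_x)=H^*(\Gamma,M^\vee)$ is a finite $S$-module. The graded module $T/S_{>0}T$ is finite dimensional, so $u$ is nilpotent on it. By Nakayama's lemma the support of $\cH(F)=\overline T$ does not contain $0$. This support also lies in $\Xi\subset\{0\}$, so $\cH(F)=0$. In the notation of the proof of Proposition \ref{detect} this means that $h(\cO_x)=0$. The sheaf $j_{x*}M$ is an iterated extension of copies of $\cO_x$, so $h(j_{x*}M)=0$. By adjunction, $j_x^*u_F$ is nilpotent.

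For the remaining implications let $X$ be smooth.

2)$\Rightarrow$3). Suppose that $0\ne\alpha\in\Xi(x,\Gamma)$ for a $\kk$-point $x$, and let $f:Y=[\Spec A/\Gamma]\to X$ be the corresponding \'etale morphism. Choose $\chi$ with $a=\alpha(\chi)\ne0$. Let $F$ be the cone of
$$
\beta_\chi-au:\cO_x\longrightarrow\cO_x[2].
$$
After forgetting $\Gamma$ it becomes the cone of $u$, so it is perfect by \eqref{triangle}.

If $u_F$ were nilpotent, then $\cH(F)=0$, and $\beta_\chi-au$ would induce an automorphism of the finite $S$-module $\cH(\cO_x)$. By the Cayley--Hamilton theorem the inverse of this automorphism is a polynomial in it. Hence it would also be invertible on the submodule $\overline{S[u]/I}$, where it acts as $\beta_\chi-a$. This is impossible, because $\beta_\chi-a$ vanishes at $\alpha\in\Xi$. So $u_F$ is not nilpotent.

The support of $F$ is finite over $X_0$ and $f$ is \'etale, so $F'={\mathbf R}f_*F$ is a perfect complex on $X_0$. The diagonal of $f$ is open and closed. By base change, $F$ is a direct summand of $f^*F'$. Hence $u_{F'}$ is not nilpotent, and $\cK\ne0$.

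3)$\Rightarrow$1). Suppose that $0\ne\alpha\in\Xi(x,\Gamma)$ for a $k$-point $x$. By Lemma \ref{fibers} there is a locally free pair $\uE$ on $[\Spec A/\Gamma]$ with $\alpha\in\supp\uE_x$. The representable \'etale morphism to $X_k$, the fixed point, the basis of $L_x$, the pair and $\alpha$ are all defined over a finitely generated $\kk$-subalgebra of $k$. We may assume that a nonzero value of $\alpha$ is invertible in this subalgebra. Specialize at a closed point. By Lemmas \ref{supp} a) and \ref{fibers}, we get a $\kk$-point $x'$ for which $\Xi(x',\Gamma)$ has a nonzero element.

The last assertion follows from Theorem \ref{main} a).
\end{proof}

\begin{theorem}\label{small}
Let $X$ be a Deligne--Mumford stack as above.
\begin{itemize}
\item[a)] Suppose that at every wild geometric point of $X_0$ we have $dW\ne0$ and the tangent space of $X$ has dimension less than $p$. Then $\Sigma$ is fully faithful.
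\item[b)] Suppose that $X$ is smooth and $\dim X<p$. Then $\Sigma$ is an equivalence if and only if every singular point of $X_0$ is tame.
\end{itemize}
\end{theorem}
\begin{proof}
At a tame point $\Gamma$ is trivial, and so $\Xi\subset\{0\}$. At wild points apply Proposition \ref{lowdim}. Both statements now follow from Theorem \ref{criterion}.
\end{proof}

\section{Matrix factorizations for linear actions}

Let $N$ be a finite dimensional representation of $\Gamma\ne1$ over $k$. Let $A$ be the completed local ring of $N$ at the origin, and let $L$ be trivial. In this section a potential is any element $W\in\fm^\Gamma$, possibly zero, and all pairs are equivariant and locally free. For $W\ne0$ we write $\Xi(W)$ for the set defined above.

Fix an injective additive map $\alpha:\Gamma^*\to k$. For a subgroup $H\subseteq\Gamma$ let $H^\perp\subset\Gamma^*$ be its annihilator. For $v\in N$ let $W_H(v)$ be the coefficient of $t^{|H|}$ in $W(t\sum_{h\in H}hv)$. Put
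\begin{equation}\label{formula}
P_\alpha(W;v)=\sum_{H\subseteq\Gamma}\frac{W_H(v)^{[\Gamma:H]}}{\prod_{0\ne\chi\in H^\perp}\alpha(\chi)}.
\end{equation}
This expression is additive in $W$, since the exponents are powers of $p$.

The first lemma follows from the Stong--Tamagawa formula for the Dickson invariants \cite[Ch.~8]{Sm}. We include a proof.

\begin{lemma}\label{dickson}
Let $\Lambda\subset k$ be a finite additive subgroup and let $a\in\Lambda$. Then
$$
\sum_{B\subseteq\Lambda}\frac{a^{|B|}}{\prod_{0\ne b\in B}b}=0,
$$
where the sum is over all subgroups.
\end{lemma}
\begin{proof}
It is enough to prove the identity
$$
\prod_{b\in\Lambda}(t+b)=\sum_{B}t^{|B|}\prod_{b\notin B}b
$$
when $\Lambda$ is the space of linear forms in variables $b_1,\dots,b_n$ over $\ZZ/p$. It is clear for $n=0$. The difference $\Delta$ of the two sides is $GL_n(\ZZ/p)$-invariant and is divisible by $t^2$. So it has degree less than $p^n-1$ in the $b_j$. Modulo $b_1$ it is the $p$-th power of the same difference for $n-1$, which is zero by induction. By invariance, $\Delta$ is divisible by $b_1^{p-1}$, and hence by $\prod_{b\ne0}b$. This product has degree $p^n-1$, so $\Delta=0$.
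\end{proof}

Call a potential \emph{negligible} if it has a factorization $\uE$ such that $\alpha\in\supp M$ implies $\alpha\in\supp(\uE_0\otimes M)$, where $\uE_0$ is the fiber at the origin. Potentials add under the tensor product of factorizations. Therefore a finite sum of negligible potentials is negligible.

\begin{lemma}\label{negligible}
The following potentials, and their negatives, are negligible:
\begin{itemize}
\item[a)] $\sum_{g\in\Gamma/H}g(ff')$, where $H\subseteq\Gamma$ and $f,f'\in\fm^H$;
\item[b)] $\alpha(\chi)\bigl(\prod_{g\in\Gamma/K}(1+gf)-1\bigr)$, where $K\subset\Gamma$, $f\in\fm^K$ and $0\ne\chi\in K^\perp$.
\end{itemize}
\end{lemma}
\begin{proof}
Both families are closed under change of sign.

a) On $A\otimes\Lambda^*(k[\Gamma/H])$ take the sum of the exterior multiplication by the invariant vector $(gf)_{g\in\Gamma/H}$ and the contraction with the invariant covector $(gf')_{g\in\Gamma/H}$. This is a factorization of the given potential. Its fiber has zero differential and contains $\Lambda^0=k$ as a direct summand.

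b) Put $a=\alpha(\chi)$. For $j\in\ZZ/p$ let $y_j$ be the product of the elements $1+gf$ over the cosets $gK$ with $\chi(g)=j$. Let $e_j$ be the standard basis of $U$, with $\Gamma$ acting through $\chi$. The endomorphism $T$ of $A\otimes U$ given by $Te_j=y_je_{j+1}$ is equivariant, and
$$
(T-1)^p=T^p-1=\prod_jy_j-1.
$$
So the maps $T-1$ and $a(T-1)^{p-1}$ form a factorization of the given potential. Its fiber is $M_{\chi,a}$, and we apply Lemma \ref{supp} b).
\end{proof}

\begin{lemma}\label{norm}
Let $N=k\Gamma$ with coordinates $x_g$, and let $W=c\prod_{g\in\Gamma}x_g$ with $c\ne0$. Then $\alpha\notin\Xi(W)$.
\end{lemma}
\begin{proof}
For a subset $J\subseteq\Gamma$ put $A_J=A/(x_g:g\in J)$. With the usual signs there is an equivariant exact sequence
$$
0\to A/(W)\to\bigoplus_{|J|=1}A_J\to\bigoplus_{|J|=2}A_J\to\dots\to A_\Gamma=k\to0.
$$
The operator $u$ vanishes on the first term. Each intermediate term is a sum of modules induced from proper subgroups. By the projection formula it is killed by $e=\prod_{\chi\ne0}\beta_\chi$. Hence a power of $ue$ kills the last term, and so lies in $I$. But $e(\alpha)\ne0$, since $\alpha$ is injective.
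\end{proof}

\begin{proposition}\label{compute}
Let $W\ne0$. Then $\alpha\in\Xi(W)$ if and only if $P_\alpha(W;v)=0$ for all $v\in N$.
\end{proposition}
\begin{proof}
Let $v_1,\dots,v_m$ be any generators of the $k\Gamma$-module $N$. It suffices to show that $\alpha\in\Xi(W)$ exactly when all $P_\alpha(W;v_i)$ vanish.

We first reduce to a free module. Let $f:(k\Gamma)^m\to N$ be the surjection defined by the $v_i$. Pullback of pairs preserves fibers at the origin, so $\Xi(W)\subset\Xi(f^*W)$ by Lemma \ref{fibers}. Conversely, $f$ is flat, so every homogeneous element of the ideal $I$ of $W$ kills the sheaf $f^*k$. The residue field at the origin of $(k\Gamma)^m$ has a Koszul resolution with terms $f^*k\otimes\Lambda^j(\ker f)^*$. These terms are iterated extensions of copies of $f^*k$. Hence $I$ lies in the radical of the corresponding ideal of $f^*W$. Thus $\Xi(W)=\Xi(f^*W)$, and we may assume that the $v_i$ are free generators.

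Let $x_{i,g}$ be the coordinates dual to the basis $gv_i$. For a subset $J\subseteq\Gamma$ put $x_{i,J}=\prod_{g\in J}x_{i,g}$. The number $W_H(v_i)$ is the sum of the coefficients in $W$ of all monomials of degree $|H|$ in the variables $x_{i,h}$ with $h\in H$. The $p$-group $H$ permutes these monomials and fixes only $x_{i,H}$. So $W_H(v_i)$ is the coefficient of $x_{i,H}$ in $W$.

Suppose that all these coefficients vanish for some potential. Then every monomial of this potential with stabilizer $H$ is a product of at least two factors of the form $x_{i,gH}$. Choose one monomial in each orbit, and collect the chosen terms according to $H$ and to one such factor. This writes the potential as a finite sum of potentials from Lemma \ref{negligible} a).

Next take a subgroup $K\ne\Gamma$, an element $0\ne a\in\alpha(K^\perp)$ and $\lambda\in k$, and put
$$
Q=a\Bigl(\prod_{g\in\Gamma/K}(1+\lambda x_{i,gK})-1\Bigr).
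$$
This is a potential from Lemma \ref{negligible} b). We have $Q_H(v_i)=a\lambda^{[H:K]}$ for $H\supseteq K$, and all other numbers $Q_H(v_j)$ are zero. Lemma \ref{dickson} with $\Lambda=\alpha(K^\perp)$ gives
$$
P_\alpha(Q;v_i)=\lambda^{[\Gamma:K]}\sum_{B\subseteq\Lambda}\frac{a^{|B|}}{\prod_{0\ne b\in B}b}=0.
$$
Subtracting such a $Q$ from $W$ removes the coefficient of $x_{i,K}$, for a suitable $\lambda$. Among the other coefficients $W_H(v_j)$ it changes only those with $j=i$ and $H\supsetneq K$, and it does not change any $P_\alpha(W;v_j)$. Go through all $i$ and all proper subgroups $K$ in order of increasing size. Together with the previous paragraph this gives
$$
W=W'+\sum_ic_i\,x_{i,\Gamma},\qquad c_i=P_\alpha(W;v_i),
$$
where $W'$ and $-W'$ are negligible.

If all $c_i$ vanish, then $W$ is negligible. Taking for $M$ the unit of the tensor product and using Lemma \ref{fibers}, we get $\alpha\in\Xi(W)$. Conversely, let $\alpha\in\Xi(W)$. By Lemma \ref{fibers} there is a factorization of $W$ whose fiber has $\alpha$ in its support. Tensor it with a suitable factorization of $-W'$, and restrict the result to the summand $k\Gamma v_i$. We obtain a factorization of $c_ix_{i,\Gamma}$ whose fiber has $\alpha$ in its support. By Lemmas \ref{fibers} and \ref{norm}, $c_i=0$.
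\end{proof}

\begin{theorem}\label{linear}
Let $X$ be a smooth Deligne--Mumford stack of finite type over $\kk$ with affine diagonal, and let $W$ be a function on $X$ which is not a zero divisor. Suppose that at every $x\in X_0(\kk)$ there are formal coordinates in which $G_x$ acts linearly, and expand $W$ in these coordinates.

Then $\Sigma$ fails to be an equivalence if and only if there are a point $x\in X_0(\kk)$, an elementary abelian $p$-subgroup $1\ne\Gamma\subseteq G_x$ and an injective additive map $\alpha:\Gamma^*\to\kk$ such that $P_\alpha(W;v)=0$ for all tangent vectors $v$ at $x$.
\end{theorem}
\begin{proof}
By Theorem \ref{criterion}, $\Sigma$ fails to be an equivalence exactly when some $\Xi(x,\Gamma)$ with $x\in X_0(\kk)$ contains an element $\alpha\ne0$. If we choose $\Gamma$ minimal, then $\alpha$ is injective by Lemmas \ref{fibers} and \ref{supp} c). It remains to apply Proposition \ref{compute}.
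\end{proof}

The theorem applies to $[N/G]$ for every linear action of a finite group, since translation by $x$ commutes with $G_x$. This gives the statement in the introduction. It also applies to the stacky symmetric powers of smooth varieties.

For $\Gamma=\ZZ/p$ the condition says that there is a constant $c\ne0$ with
\begin{equation}\label{rankone}
W_\Gamma(v)=c\cdot dW(v)^p\qquad\text{for all }v.
\end{equation}
We finish with two examples, which show that neither the bound on the dimension nor the Deligne--Mumford hypothesis can be dropped from Theorem \ref{small} b).

\begin{example}\label{sharp}
Let $n\ge p$, and let $\Gamma=\ZZ/p$ permute the first $p$ coordinates of ${\mathbb A}^n$ cyclically. Take $X=[{\mathbb A}^n/\Gamma]$ and
$$
W=x_1\cdots x_p-w_0,\qquad w_0\in\kk.
$$
The wild points of $X_0$ are given by $x_1=\dots=x_p=b$, where $b^p=w_0$. Let $s$ be the sum of the first $p$ coordinates of $v$. At a wild point we have $W_\Gamma(v)=s^p$ and $dW(v)=b^{p-1}s$. So \eqref{rankone} has a solution exactly when $w_0\ne0$.

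For $w_0=0$ the fiber has wild singular points, and yet $\Sigma$ is an equivalence. For $w_0\ne0$ the fiber is smooth, so that $\dsing{X_0}=0$, and yet $\MF(X,W)\ne0$.
\end{example}

\begin{example}
Over $\kk[t^{\pm1}]$ let $T$ be the $p\times p$ matrix with $Te_j=e_{j+1}$ for $j<p-1$ and $Te_{p-1}=te_0$, so that $T^p=t$. The scalars and $T$ generate a smooth commutative subgroup scheme of $GL_p$. Its classifying stack $X$ is smooth of dimension $0$ over $\kk$, and the function $W=t-1$ has smooth zero fiber.

The maps $T-1$ and $(T-1)^{p-1}$ form a pair on the tautological bundle. Its restriction to the subgroup $\ZZ/p$ generated by $T$ at $t=1$ is $M_{\id,1}$, and $\cH(M_{\id,1})\ne0$ by Lemma \ref{supp} b). So $u$ is not nilpotent on the cokernel of this pair. Thus $\MF(X,W)\ne0$ while $\dsing{X_0}=0$, for every $p$.
\end{example}

\begin{thebibliography}{BRTV}

\bibitem[AB]{AB} D.~Arinkin, R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010).

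\bibitem[AvB]{AvB} L.~Avramov, R.-O.~Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero, L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014).

\bibitem[Be]{Be} D.~Benson, \emph{Representations and cohomology II}, Cambridge University Press, 1991.

\bibitem[BRTV]{BRTV} A.~Blanc, M.~Robalo, B.~To\"en, G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem[BW]{BW} J.~Burke, M.~Walker, \emph{Matrix factorizations in higher codimension}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[Do]{Do} S.~Donkin, \emph{Polynomial invariants of representations of quivers}, Comment. Math. Helv. 69 (1994).

\bibitem[Ef]{Ef} A.~Efimov, \emph{Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. 22 (2020).

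\bibitem[EP]{EP} A.~Efimov, L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015).

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[La]{La} E.~Lau, \emph{The Balmer spectrum of certain Deligne--Mumford stacks}, arXiv:2101.01446.

\bibitem[LMB]{LMB} G.~Laumon, L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LS]{LS} A.~Lehmann, N.~Sibilla, \emph{An Orlov theorem for matrix factorizations with multiple factors}, arXiv:2605.01641.

\bibitem[LP]{LP} K.~Lin, D.~Pomerleano, \emph{Global matrix factorizations}, Math. Res. Lett. 20 (2013).

\bibitem[Or]{Or} D.~Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. 353 (2012).

\bibitem[PV]{PV} A.~Polishchuk, A.~Vaintrob, \emph{Matrix factorizations and singularity categories for stacks}, Ann. Inst. Fourier 61 (2011).

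\bibitem[Pr]{Pr} A.~Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Sm]{Sm} L.~Smith, \emph{Polynomial invariants of finite groups}, A K Peters, 1995.

\bibitem[TK]{TK} A.~Touz\'e, W.~van der Kallen, \emph{Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. 151 (2010).

\end{thebibliography}

\end{document}
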